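\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PN}{P(\N)}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Tau}{\mathrm{T}}
\newcommand{\BO}{\B_\Omega}
\newcommand{\BT}{\B_\Tau}
\newcommand{\BG}{\B_\Gamma}
\newcommand{\fU}{\mathfrak{U}}
\newcommand{\fV}{\mathfrak{V}}
\newcommand{\sone}{\mathsf{S}_1}
\newcommand{\sbst}{\subseteq}
\newcommand{\spst}{\supseteq}
\newcommand{\as}{\subseteq^*}
\newcommand{\sm}{\setminus}
\newcommand{\LE}{\preccurlyeq}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title[Chains of cubes]{Chains of cubes and the topological Minimal Tower problem}
\author{Claude}
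\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of Tsaban's theorem that, under the
Continuum Hypothesis, two sets of reals with the $\gamma$-property for Borel
covers can have a union with an open $\omega$-cover containing no
$\tau$-cover. It follows that $\sone(\Tau,\Gamma)\neq\sone(\Omega,\Gamma)$,
and likewise for Borel covers. The earlier proofs rest on Aronszajn trees of
perfect sets. We replace the tree by one decreasing chain of Silver cubes
modulo finite, and use no tool beyond Baire category.
\end{abstract}

\keywords{$\gamma$-set, $\omega$-cover, $\tau$-cover, Borel covers,
selection principles, Silver cube, Baire property}
\subjclass{03E50, 03E05, 54D20}

\maketitle

\section{Introduction}

\subsection{Sets of reals}
All our spaces are infinite sets of real numbers. Let $\N=\{0,1,\dots\}$.
We give $\PN$ the topology of the Cantor space, and identify it with the
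middle-third set in $[0,1]$. For $x,y\sbst\N$, the symmetric difference of
$x$ and $y$ is denoted by $x\oplus y$, and $x\as y$ means that $x\sm y$ is
finite. For a sequence of sets, $\liminf_n U_n$ is the set of points which
lie in $U_n$ for all but finitely many $n$.

\subsection{Covers and selections}
Covers of $X$ consist of proper subsets of $X$. Say that a family $\cU$
\emph{captures} a set $Y$ if every finite subset of $Y$ is included in a
member of $\cU$. A cover $\cU$ of $X$ is:
\begin{itemize}
\item an \emph{$\omega$-cover} if it captures $X$;
\item a \emph{$\gamma$-cover} if it is infinite and each point of $X$ is
missed by only finitely many of its members;
\item a \emph{$\tau$-cover} if each point of $X$ lies in infinitely many of
its members, and any two points of $X$ are comparable in the quasiordering
\[
x\LE y\iff \{U\in\cU : x\in U,\ y\notin U\}\text{ is finite}.
\]
\end{itemize}
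We write $\Omega,\Gamma,\Tau$ for the classes of countable covers of these
three kinds by relatively open sets, and $\BO,\BG,\BT$ for their Borel
counterparts. For two such classes $\fU$ and $\fV$, the space $X$ may have
the following properties \cite{coc1,CBC,tautau}.
\begin{itemize}
\item[$\sone(\fU,\fV)$:] Whenever $\cU_0,\cU_1,\dots\in\fU$, one can choose
$U_n\in\cU_n$ so that $\{U_n:n\in\N\}\in\fV$.
\item[$\binom{\fU}{\fV}$:] Every member of $\fU$ has a subfamily in $\fV$.
\end{itemize}

It is convenient to work with a form of $\sone(\BO,\BG)$ which allows
trivial covers. A set $Y\sbst\R$ has \emph{property} $(*)$ if:
\begin{quote}
Whenever $\cU_0,\cU_1,\dots$ are countable families of Borel sets, each
capturing $Y$, there are $U_n\in\cU_n$ with $Y\sbst\liminf_n U_n$.
\end{quote}
Only traces on $Y$ matter here, so the sets may be taken Borel in $\R$ or in
any subspace containing $Y$. If $U_0,U_1,\dots$ are proper subsets of $X$
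and $X=\liminf_n U_n$, then no set occurs infinitely often in the sequence,
and so $\{U_n:n\in\N\}$ is a $\gamma$-cover of $X$. In particular, $(*)$
implies $\sone(\BO,\BG)$.

\subsection{The problem and its earlier solutions}
The least size of a set of reals which fails the Gerlits--Nagy property
$\sone(\Omega,\Gamma)$ \cite{GN} is $\mathfrak p$. For $\sone(\Tau,\Gamma)$
it is $\mathfrak t$ \cite{tautau}. Scheepers asked whether these two
properties can differ (see \cite{tau}). This is a topological form of the
Minimal Tower problem, whether $\mathfrak p=\mathfrak t$. Malliaris and
Shelah have since proved that the cardinals are equal \cite{MS}.
Tsaban \cite[Section 5]{tautau} showed that under the Continuum Hypothesis
(CH) the properties are different. His theorem is Theorem~\ref{main} below.

Tsaban's proof starts from Brendle's theorem \cite{JORG} that CH yields an
uncountable set all of whose subsets satisfy $\sone(\BO,\BG)$. It then
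applies a theorem of Galvin and Miller \cite{GM} and several additivity
results. Miller \cite{Mil} gave a simpler construction of an uncountable
set satisfying $\sone(\BO,\BG)$, without the assertion about subsets.
Miller, Tsaban, and Zdomskyy \cite[Theorem 3.2]{MTZ} constructed two such
sets whose product is not Menger, and their pair can replace Brendle's set
in Tsaban's argument. All three constructions follow Todor\v{c}evi\'c's
method (see \cite{GM}). One builds an Aronszajn tree of perfect sets, and
maintains fusion requirements between its levels in order to pass limit
stages. In \cite{MTZ} the perfect sets are Silver cubes, and Borel sets are
handled by the Galvin--Prikry theorem.

The point of this note is that no tree is needed. Silver cubes which are
closed under finite changes survive countable decreasing intersections, and
one Baire category argument handles all finite changes at once. We can
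therefore follow a single chain, as Galvin and Miller \cite{GM} did for open
covers. Moreover, two disjoint sets built along the same chain automatically
cannot be separated by a Borel set, so the bad cover of the union requires
no diagonalization of its own.

We quote only two textbook facts \cite[Section 8]{Kechris}: in a Polish
space, comeager sets are dense, and every Borel set differs from an open set
by a meager set. Section~\ref{sec:unions} treats $\tau$-covers of unions.
Section~\ref{sec:cubes} contains two lemmas on cubes, which are used in
Section~\ref{sec:pair} to construct the two sets. The theorem is deduced in
Section~\ref{sec:main}.

\section{$\tau$-covers of unions}\label{sec:unions}

The following lemma is the two-set case of additivity results in
\cite{tau,tautau}. This case has a direct proof.

\begin{lem}\label{union}
Assume that $A$ and $B$ have property $(*)$, and let $X=A\cup B$. Then:
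\begin{enumerate}
\item Every countable Borel $\tau$-cover of $X$ contains a $\gamma$-cover.
\item $X$ satisfies $\sone(\BT,\BG)$, and hence $\sone(\Tau,\Gamma)$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Enumerate the cover bijectively as $\{U_m:m\in\N\}$, and let $\LE$ be
its quasiordering. If some point lies above no point of $A$, then it belongs
to $B$ and lies below all points of $A$. Thus, interchanging $A$ and $B$ if
necessary, we may assume that every point of $X$ lies above a point of $A$.

A nonempty finite subset of $X$ has a $\LE$-least point. This point lies in
infinitely many $U_m$, and all but finitely many of these include the whole
finite set. Hence each family $\{U_m:m\ge n\}$ captures $A$. By $(*)$, there
are $m_n\ge n$ with $A\sbst\liminf_n U_{m_n}$. As $m_n\to\infty$, the set
$\liminf_n U_{m_n}$ is upward closed under $\LE$, so it is all of $X$.

(2) Let $\cU_0,\cU_1,\dots\in\BT$. By (1), there are $U^n_m\in\cU_n$ with
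$X=\liminf_m U^n_m$ for each $n$. For fixed $n$, the Borel sets
$V^n_k=\bigcap_{m\ge k}U^n_m$ increase with $k$ and have union $X$, so they
capture both $A$ and $B$. By $(*)$, there are $f,g\colon\N\to\N$ with
$A\sbst\liminf_n V^n_{f(n)}$ and $B\sbst\liminf_n V^n_{g(n)}$. Then
$X=\liminf_n U^n_{\max\{f(n),g(n)\}}$.
\end{proof}

\section{Combinatorics of cubes}\label{sec:cubes}

\begin{definition}
A \emph{cube} is a set of the form
\[
K(x,a)=\{y\sbst\N : y\oplus x\as a\},
\]
where $x,a\sbst\N$ and $a$ is infinite.
\end{definition}

Thus a cube is the closure under finite changes of a Silver cube
$x\oplus P(a)=\{x\oplus t:t\sbst a\}$. It is unaffected by finite changes of
$x$ and $a$. We have
\[
K(y,b)\sbst K(x,a)\iff y\in K(x,a)\text{ and }b\as a.
\]
(For the forward implication, consider the points $y$ and $y\oplus b$.)

\subsection{Chains of cubes}
The first lemma is a form of the folklore fact that Silver forcing modulo
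finite is countably closed.

\begin{lem}\label{chain}
Let $K_0\spst K_1\spst\cdots$ be cubes, and let $C$ be countable. Then
$\bigcap_n K_n\sm C$ contains a cube.
\end{lem}

\begin{proof}
Write $K_n=K(x_n,a_n)$. Making finite changes successively, we may assume
that $a_{n+1}\sbst a_n$ and $x_{n+1}\oplus x_n\sbst a_n$ for all $n$. The
compact sets $x_n\oplus P(a_n)$ then decrease, so they have a common point
$x$. Take disjoint infinite sets $b$ and $d$ with $b\cup d\as a_n$ for all
$n$. For each $t\sbst d$, the cube $K(x\oplus t,b)$ is contained in every
$K_n$. If it contains a point $c$, then $t$ differs finitely from
$(c\oplus x)\cap d$. Hence it meets $C$ for only countably many $t$.
\end{proof}

\subsection{Borel covers of a cube}
The next proof combines the argument of Galvin and Miller for open covers
\cite[Lemma 1.2]{GM} with the usual way of finding a Silver cube inside a
comeager set. The Baire property is used to make Borel sets relatively open
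also in \cite{Mil}.

\begin{lem}\label{shrink}
Let $L$ be a cube and $C\sbst\PN$ be countable. Assume that
$\cU_0,\cU_1,\dots$ are countable families of Borel subsets of $\PN$, each
capturing $C\cup L$. Then there are a cube $K\sbst L$ and sets $U_n\in\cU_n$
such that $C\cup K\sbst\liminf_n U_n$.
\end{lem}

\begin{proof}
The cube $L=K(x,a)$ is the disjoint union of the countably many Cantor sets
$x\oplus s\oplus P(a)$, where $s\sbst\N\sm a$ is finite. Give $L$ the
topology of their topological sum. This is a Polish topology, finer than the
original one, and the sets
\[
N_k(y)=\{y\oplus t : t\sbst a\cap[k,\infty)\},\qquad k\in\N,
\]
form a neighborhood base at $y\in L$. For each finite $s\sbst\N$, the map
$y\mapsto y\oplus s$ is a homeomorphism of $L$. We use this topology for the
rest of the proof.

For each $U\in\bigcup_n\cU_n$, choose an open set $U'\sbst L$ which differs
from $U\cap L$ by a meager set. Choose dense open sets
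$G_0\spst G_1\spst\cdots$ whose intersection $G$ avoids these countably many
meager sets. Then
\begin{equation}\label{open}
U\cap G=U'\cap G\quad\text{for all }U\in\textstyle\bigcup_n\cU_n.
\end{equation}
By the Baire category theorem, there is $z\in L$ such that $z\oplus s\in G$
for all finite $s\sbst\N$.

Write $C$ as an increasing union of finite sets $C_n$. We choose elements
$k_0<k_1<\cdots$ of $a$ and sets $U_n\in\cU_n$, starting with any
$k_0\in a$. Given $k_n$, let
\[
E_n=\{z\oplus s : s\sbst[0,k_n]\},
\]
a finite subset of $G$. Take $U_n\in\cU_n$ with $C_n\cup E_n\sbst U_n$.
By \eqref{open}, the open set $U_n'\cap G_n$ includes $E_n$. So there is
$k_{n+1}>k_n$ in $a$ such that
\begin{equation}\label{nbhd}
N_{k_{n+1}}(e)\sbst U_n'\cap G_n\quad\text{for all }e\in E_n.
\end{equation}

Let $b=\{k_n:n\in\N\}$ and $K=K(z,b)\sbst L$. Clearly
$C\sbst\liminf_n U_n$. Let $y\in K$. For all large $n$,
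\[
y\oplus z\sbst[0,k_n]\cup\{k_{n+1},k_{n+2},\dots\},
\]
so $y\in N_{k_{n+1}}(e)$ for some $e\in E_n$, and $y\in U_n'\cap G_n$ by
\eqref{nbhd}. Since the sets $G_n$ decrease, $y\in G$. By \eqref{open},
$y\in U_n$ for all large $n$.
\end{proof}

\section{A special pair of sets}\label{sec:pair}

As in \cite{Mil}, at each stage we either spoil a given sequence of covers
by adding finitely many points, or make a selection which also covers all
future points.

\begin{prop}[CH]\label{pair}
There are disjoint sets $A_0,A_1\sbst\PN$ with property $(*)$ such that no
Borel set includes $A_0$ and is disjoint from $A_1$.
\end{prop}

\begin{proof}
Let $(i_\alpha,(\cU^\alpha_n)_{n\in\N})$, $\alpha<\omega_1$, list all pairs
consisting of an element of $\{0,1\}$ and a sequence of countable families
of Borel subsets of $\PN$. We choose decreasing cubes $K_\alpha$ and finite
sets $F_\alpha$, and then put
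\[
A_i=\bigcup\{F_\alpha : i_\alpha=i\},\qquad i=0,1.
\]

At stage $\alpha$, use Lemma~\ref{chain} to find a cube $L_\alpha$ which is
contained in $K_\beta$ and disjoint from $F_\beta$ for all $\beta<\alpha$.
(Let $L_0=\PN$.) Let
$C_\alpha=\bigcup\{F_\beta:\beta<\alpha,\ i_\beta=i_\alpha\}$, a countable
set.

\textbf{Case 1.} Some $\cU^\alpha_n$ does not capture
$C_\alpha\cup L_\alpha$. Choose a finite set $F_\alpha\sbst L_\alpha$ such
that this family does not capture $C_\alpha\cup F_\alpha$, and let
$K_\alpha=L_\alpha$.

\textbf{Case 2.} Otherwise, let $F_\alpha=\emptyset$. By Lemma~\ref{shrink},
choose a cube $K_\alpha\sbst L_\alpha$ and sets $U^\alpha_n\in\cU^\alpha_n$
with $C_\alpha\cup K_\alpha\sbst\liminf_n U^\alpha_n$.

The sets $F_\alpha$ are pairwise disjoint, so $A_0\cap A_1=\emptyset$.
Suppose that every $\cU^\alpha_n$ captures $A_{i_\alpha}$. Then Case 1 did
not occur at stage $\alpha$, because
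$C_\alpha\cup F_\alpha\sbst A_{i_\alpha}$. All points added after stage
$\alpha$ lie in $K_\alpha$, so $A_{i_\alpha}\sbst C_\alpha\cup K_\alpha$.
Therefore
\begin{equation}\label{tail}
A_{i_\alpha}\cup K_\alpha\sbst\liminf_n U^\alpha_n.
\end{equation}
This proves that $A_0$ and $A_1$ have property $(*)$.

Applying \eqref{tail} to the constant sequence $\{S\},\{S\},\dots$, we see
that a Borel set $S\sbst\PN$ which includes $A_0$ or $A_1$ must include some
$K_\alpha$. Any two of the cubes $K_\alpha$ meet. Hence $A_0$ and $A_1$ are
not contained in disjoint Borel sets.
\end{proof}

Both sets are uncountable, since otherwise $A_0$ or the complement of $A_1$
would be a separating Borel set.

\section{The topological Minimal Tower problem}\label{sec:main}

It remains to place the two sets side by side. The cover used below comes
from Galvin and Miller \cite[Theorem 5]{GM}.

\begin{thm}[Tsaban \cite{tautau}]\label{main}
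Assume CH. There are sets $A,B\sbst\R$, both satisfying $\sone(\BO,\BG)$,
whose union satisfies $\sone(\BT,\BG)$ but not $\binom{\Omega}{\Tau}$.
Consequently,
\[
\sone(\Omega,\Gamma)\neq\sone(\Tau,\Gamma)\quad\text{and}\quad
\sone(\BO,\BG)\neq\sone(\BT,\BG).
\]
\end{thm}

\begin{proof}
Take $A_0,A_1\sbst\PN\sbst[0,1]$ from Proposition~\ref{pair}. Let $A=A_0$,
let $B=A_1+2\sbst[2,3]$, and let $X=A\cup B$. The sets $A$ and $B$ have
property $(*)$, so they satisfy $\sone(\BO,\BG)$. By Lemma~\ref{union}(2),
$X$ satisfies $\sone(\BT,\BG)$ and $\sone(\Tau,\Gamma)$.

Let $\cW$ be the countable family of all sets
\[
W_D=(A_0\cap D)\cup\bigl((A_1\sm D)+2\bigr),\qquad D\text{ clopen in }\PN.
\]
These sets are open in $X$. As $A_0$ and $A_1$ are disjoint, a finite subset
of $A_0$ can be separated from a finite subset of $A_1$ by a clopen set, so
$\cW$ captures $X$. No $D$ separates $A_0$ from $A_1$, so $X\notin\cW$.
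Thus $\cW$ is an open $\omega$-cover of $X$.

If $\cW$ contained a $\gamma$-cover, enumerated bijectively as
$\{W_{D_n}:n\in\N\}$, then the Borel set $\liminf_n D_n$ would include $A_0$
and be disjoint from $A_1$. This is impossible. Hence $X$ satisfies neither
$\sone(\Omega,\Gamma)$ nor $\sone(\BO,\BG)$. By Lemma~\ref{union}(1), $\cW$
contains no $\tau$-cover either.
\end{proof}

\begin{rem}
The same construction gives the product theorem of \cite{MTZ}. Identify
infinite subsets of $\N$ with their increasing enumerations, and list the
increasing functions in ${}^\N\N$ as $f_\alpha$, $\alpha<\omega_1$. In the
proof of Proposition~\ref{pair}, thin out each $L_\alpha=K(x_\alpha,a_\alpha)$,
before considering the two cases, so that $a_\alpha(n)\ge f_\alpha(2n)$ for
all $n$.

Cubes are closed under finite changes, and $L_\alpha$ avoids the points
chosen earlier. So $x\oplus y$ is infinite for all $x\in A_0$ and
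$y\in A_1$, and $(x,y)\mapsto x\oplus y$ maps $A_0\times A_1$ continuously
into ${}^\N\N$. Each $A_i$ is uncountable and $A_i\sm L_\alpha$ is
countable, so there are $x\in A_0\cap L_\alpha$ and $y\in A_1\cap L_\alpha$.
Then $x\oplus y$ has only finitely many elements outside $a_\alpha$, say
$m$. For $n\ge 2m$,
\[
(x\oplus y)(n)\ge a_\alpha(n-m)\ge f_\alpha(2n-2m)\ge f_\alpha(n).
\]
Thus $A_0\times A_1$ has a dominating continuous image. By Hurewicz's
theorem that no Menger space has such an image (see \cite{CBC}), this
product is not Menger.
\end{rem}

\end{document}
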